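\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ps}{\operatorname{ps}}
\newcommand{\sm}{\operatorname{sm}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\setm}{\setminus}
\newcommand{\empt}{\emptyset}
\newcommand{\subs}{\subset}
\newcommand{\res}{\restriction}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cat}{{}^\frown}

\title{Lengths of Point-Separating Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each inning of a transfinite game on a space $X$, the Seeker names an open set and
the Hider chooses that set or its complement. The {\em point-separating number} $\ps(X)$
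is the least ordinal length within which the Seeker can force the chosen sets to have at most one
common point. The {\em set membership number} $\sm(X)$ is the least length within which he can decide
membership in any prescribed subset of $X$.

Answering questions of Chiozini, Csern\'ak and Soukup, we show in ZFC that
\begin{enumerate}[(1)]
\item every ordinal is a value of $\ps$, and also of $\sm$, on a 0-dimensional space;
\item for countable ordinals these spaces can be compact and first countable;
\item both games can be undetermined on a first countable compact space.
\end{enumerate}

If there is no inner model with a measurable cardinal, then $\sm(X)<\omega$ implies
$\sm(X\times X)\le\omega$. However, for each measurable cardinal $\kappa$ there is a $T_1$ space with
$\sm(X)=2$ and $\sm(X\times X)\ge\kappa$.

We also compute both invariants for Suslin lines, for $\omega^*$ and for the Baire spaces of all weights.
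\end{abstract}

\maketitle

\section{Introduction}

The point-separating game and the set membership game were defined by Chiozini, Csern\'ak and Soukup \cite{CCS}.

Let $X$ be a $T_0$ space, $Y\subs X$, and let $\beta$ be an ordinal. In inning $\xi<\beta$ the {\em Seeker}
plays an open set $U_\xi\subs X$, and the {\em Hider} chooses $U_\xi$ or $X\setm U_\xi$.
The {\em state} of a position is the intersection of the sets chosen so far.
Let $W$ be the state after all $\beta$ innings.
The Seeker is the winner of this play of $G_\beta(X)$ if $|W|\le1$. He is the winner of this play of
$G_\beta(Y,X)$ if $W\subs Y$ or $W\cap Y=\empt$. We say that a player {\em wins a game} if he has a winning
strategy in it. Put
\begin{align*}
\ps(X)&=\min\{\beta:\text{the Seeker wins }G_\beta(X)\},\\
\sm(X)&=\min\{\beta:\text{the Seeker wins $G_\beta(Y,X)$ for all }Y\subs X\}.
\end{align*}
Clearly $\sm(X)\le\ps(X)\le w(X)$, and neither invariant increases on passing to a subspace.

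These invariants need not be cardinals: the double arrow space has $\ps=\omega+1$.
The central question of \cite{CCS} is the following.
\begin{enumerate}[\quad]
\item[] {\em Which ordinals are values of $\ps$ and of $\sm$? In particular, is every countable ordinal a value of $\ps$?}
\end{enumerate}
It was shown there that all infinite cardinals and all ordinals $\alpha\le\omega^2$ are values of $\ps$.
No space with $\omega^2<\ps(X)<\omega_1$ was known \cite[Problem 1.2]{CCS}.
Sums and products are of little help here, because the Seeker can treat the summands or the factors in parallel.
In section \ref{sc:values} we construct spaces in which he has to
find the coordinates of a point in a prescribed order, and obtain a complete answer.

\begin{theorem}\label{tm:all}
For every ordinal $\alpha$ there are 0-dimensional spaces $X$ and $X'$ with $\ps(X)=\alpha$ and $\sm(X')=\alpha$.
\end{theorem}

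For countable ordinals we have much better examples.

\begin{theorem}\label{tm:compact}
For every $\alpha<\omega_1$ there are first countable, compact, 0-dimensional spaces $X$ and $X'$
with $\ps(X)=\alpha$ and $\sm(X')=\alpha$.
\end{theorem}

On the way we see that $\sm$ takes every finite value $n\ge2$ on crowded 0-dimensional spaces
(Lemma \ref{lm:finite}); already the case $n=3$ was asked in \cite[Problem 7.3]{CCS}.
We could not decide the next question.

\begin{problem}
Is every ordinal the point-separating number of a compact $T_2$ space?
\end{problem}

In section \ref{sc:det} we consider \cite[Problem 7.5]{CCS}, which asks whether the two games are determined.
For the cut-and-choose game on Boolean algebras, the corresponding question
was answered negatively by Zapletal \cite{Za}.
In our setting determinacy can fail on a whole interval of lengths.

\begin{theorem}\label{tm:undet}
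Let $\omega\le\alpha<\omega_1$.

(1) There are a first countable, compact, 0-dimensional space $X$ and a set $Y\subs X$ such that
$G_\beta(X)$ and $G_\beta(Y,X)$ are undetermined whenever $\omega\le\beta\le\alpha$.

(2) For every limit ordinal $\gamma$ there are a 0-dimensional space $X$ and a set $Y\subs X$ such that
these games are undetermined whenever $\gamma+\omega\le\beta\le\gamma+\alpha$.
\end{theorem}

\begin{problem}
Is there, in ZFC, for every infinite ordinal $\beta$ a space $X$ such that $G_\beta(X)$ is undetermined?
\end{problem}

Section \ref{sc:prod} is about sums and products. We first observe that
{\em the set membership number of a sum may exceed the supremum of those of the summands}
(Example \ref{ex:sum}), which answers \cite[Problem 1.3]{CCS}.
Then we turn to \cite[Problem 1.4]{CCS}: is there, for each cardinal $\kappa$, a space with
$\sm(X)=2$ and $\sm(X\times X)\ge\kappa$? By the next theorem the answer is no if $V=L$, and it is yes if there is
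a proper class of measurable cardinals.

\begin{theorem}\label{tm:prod}
(1) Assume that there is no inner model with a measurable cardinal. If $\sm(X)$ and $\sm(X')$ are finite, then
$\sm(X\times X')\le\omega$.

(2) If $\kappa$ is measurable, then there is a $T_1$ space $X$ with $\sm(X)=2$ and $\sm(X\times X)\ge\kappa$.
\end{theorem}

Finally, in section \ref{sc:classical} we solve \cite[Problems 7.1, 7.2 and 7.4]{CCS}.
It was known from \cite{CCS} that $\ps(L)>\omega$ for a Suslin line $L$ and that $\ps(B(\kappa))=\log\kappa$,
while $\sm(B(\kappa))$ had been computed only for certain $\kappa$.

\begin{theorem}\label{tm:classical}
(1) $\ps(L)=\sm(L)=\omega_1$ for every Suslin line $L$.

(2) $\ps(\omega^*)=\sm(\omega^*)=\cc$.

(3) $\sm(B(\kappa))=\log\kappa$ for every infinite cardinal $\kappa$.
\end{theorem}

\noindent{\bf Notation.}

Compact spaces and 0-dimensional spaces are assumed to be $T_2$.
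We write $D(\kappa)$ for the discrete space of size $\kappa$, and $B(\kappa)=D(\kappa)^\omega$.
We put $\log\kappa=\min\{\theta\ge\omega:2^\theta\ge\kappa\}$.
Sums and products of lengths of games are taken in ordinal arithmetic.

A set $Y$ {\em splits} $W$ if $W\cap Y\ne\empt\ne W\setm Y$.
The state of a position $p$ is denoted by $W(p)$. If $\sigma$ is a strategy, then a
{\em $\sigma$-position} is a position in which $\sigma$ has been followed.

\section{The values of the $\ps$ and $\sm$ functions}\label{sc:values}

We obtain the finite values in Lemma \ref{lm:finite}, and then we add limit ordinals to them
by means of Theorem \ref{tm:shift}. The two lemmas are variations on Hausdorff's analysis of differences of open sets.

\begin{lemma}\label{lm:chain}
Let $Z_0\supset\dots\supset Z_k\ne\empt$ be subspaces of $X$ such that $Z_{i+1}$ is closed and nowhere dense
in $Z_i$ for $i<k$. If $k\ge2^n$, then $\sm(X)>n$.
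\end{lemma}

\begin{proof}
For $x\in Z_0$ let $r(x)=\max\{i:x\in Z_i\}$, and let $Y=\{x\in Z_0:r(x)\text{ is even}\}$.
An open set which meets $Z_c$ contains, for every $a\le c$, a point $x$ with $r(x)=a$. Call
\[
\{x\in O\cap Z_0:a\le r(x)\le a+m\}
\]
an {\em $m$-band} if $O$ is open and meets $Z_{a+m}$. The initial state contains a $2^n$-band.

Assume that the state contains the $2m$-band given by $O$ and $a$, and that the Seeker plays $U$.
If $U\cap O$ meets $Z_{a+m}$, then the Hider chooses $U$ and keeps the $m$-band given by $U\cap O$ and $a$.
Otherwise he chooses $X\setm U$ and keeps the $m$-band given by $O$ and $a+m$.
After $n$ innings the state contains a $1$-band, so it is split by $Y$.
\end{proof}

\begin{lemma}\label{lm:finite}
For each $n<\omega$ there are countable compact spaces $F$ and $F'$ with $\ps(F)=n=\sm(F')$.
If $n\ge2$, then there is also a crowded 0-dimensional space $F''$ with $\sm(F'')=n$.
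\end{lemma}

\begin{proof}
We can take $F=D(2^n)$, and $F'=F$ if $n=0$. Let $n\ge1$ and $h=2^n-1$.

First we give a criterion for the Seeker to win $G_n(Y,X)$. Assume that $e:X\to\{0,\dots,h\}$ takes the value $h$ at
exactly one point $z$, and that every $x$ has a neighborhood all of whose points $y$ satisfy
\begin{equation}\label{eq:rank}
e(y)<e(x),\quad\text{or}\quad e(y)=e(x)\text{ and }(y\in Y\iff x\in Y).
\end{equation}
Choose $r(x)\in\{e(x),e(x)+1\}$ so that $r(x)\equiv h\pmod 2$ iff $Y$ does not split $\{x,z\}$.
Then $r\le h$, and \eqref{eq:rank} implies $r(y)\le r(x)$. So the sets $\{x:r(x)<k\}$ are open.
By binary search the Seeker makes $r$ constant on the state in $n$ innings, and then $Y$ does not split the state.

Let $F'$ be the ordinal $\omega^h+1$. The Cantor--Bendixson rank satisfies the criterion for all $Y$, so
$\sm(F')\le n$. Since $h\ge2^{n-1}$, Lemma \ref{lm:chain}, applied to the derived sets, gives equality.

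Now let $n\ge2$. There is a crowded, countable, regular space $M$ all of whose dense subsets are open \cite{vD}.
The boundary of any subset of such a space is nowhere dense, hence closed discrete.
We get $F''$ from the ordinal $\omega^{h-1}+1$ by replacing each isolated point with a clopen copy of $M$;
the basic neighborhoods of the other points are the preimages of their old neighborhoods.
Given $Y$, define $e$ on the copies of $M$ to be $1$ on the boundary of $Y$ and $0$ elsewhere.
At the remaining points let $e$ be the Cantor--Bendixson rank plus one. Then the criterion holds.
As $h-1\ge2^{n-1}$, Lemma \ref{lm:chain} gives $\sm(F'')=n$.
\end{proof}

\begin{definition}\label{df:nodes}
Let $\rho>0$ be an ordinal. For $i<\rho$ let $\kappa_i$ be an infinite cardinal, let $\{0,1\}\subs A_i\subs\kappa_i$,
and let $P_i$ be the set of functions from $\kappa_i$ to $A_i$. Let $P_\rho=F$ be a non-empty $T_0$ space.

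A {\em node of length $i\le\rho$} is an element of $\prod_{j<i}P_j$. For $i<\rho$, an {\em $i$-condition} is a partial
function from $\kappa_i$ to $A_i$ of size $<\kappa_i$. If $X$ is a set of sequences, $t$ is a node of length $i$ and $q$
is an $i$-condition, then we write
\[
[t]=\{x\in X:t\subs x\},\qquad [t,q]=\{x\in[t]:q\subs x(i)\}.
\]
\end{definition}

The following theorem isolates what we need from both of our constructions.

\begin{theorem}\label{tm:shift}
With the notation above, let $\delta=\sum_{i<\rho}\kappa_i$. Assume that $X=\prod_{i\le\rho}P_i$
carries a $T_0$ topology such that
\begin{enumerate}[(S1)]
\item if $q$ is finite, then $[t,q]$ is relatively open in $[t]$;
\item if an open set $U$ meets $[t,q]$, then $[t,q']\subs U$ for some condition $q'\supset q$ with $q'\setm q$ finite;
\item if $t$ has length $\rho$, then $x\mapsto x(\rho)$ is a homeomorphism of $[t]$ onto $F$.
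\end{enumerate}
Then the following hold.

\smallskip\noindent
(a) For every ordinal $\beta$, a player wins $G_{\delta+\beta}(X)$ iff he wins $G_\beta(F)$.
If $Y\subs F$ and $Y^*=\{x:x(\rho)\in Y\}$, then a player wins $G_{\delta+\beta}(Y^*,X)$ iff he wins $G_\beta(Y,F)$.

\smallskip\noindent
(b) There is $Y_0\subs X$ such that the Hider wins $G_\beta(Y_0,X)$ for all $\beta<\delta$.

\smallskip\noindent
(c) $\ps(X)=\delta+\ps(F)$ and $\sm(X)=\delta+\sm(F)$.
\end{theorem}

\begin{proof}
Divide the first $\delta$ innings into consecutive rounds, round $i$ being of length $\kappa_i$.
The sets $[t]$ with $t$ of length $\rho$ will be called {\em fibers}.

\begin{claim}\label{cl:seeker}
The Seeker can ensure that after $\delta$ innings the state is contained in a fiber.
\end{claim}

\begin{proof}[Proof of the Claim]
Assume that before round $i$ the state is contained in $[t]$, where $t$ has length $i$.
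During the round the Seeker plays, for each $\gamma<\kappa_i$ and $a\in A_i$, an open set whose trace on $[t]$ is
$[t,\{\langle\gamma,a\rangle\}]$. This is possible by (S1). After the round the state is contained in
$[t\cat b]$ for some $b\in P_i$. At limit stages take the union of the nodes obtained.
\end{proof}

\begin{claim}\label{cl:hider}
The Hider can ensure that before each inning $\xi<\delta$ the state contains some $[t,q]$, and that after
$\delta$ innings it contains a fiber.
\end{claim}

\begin{proof}[Proof of the Claim]
Assume that before round $i$ the state contains $[t]=[t,\empt]$, where $t$ has length $i$.
The Hider builds an increasing sequence of $i$-conditions $q$ such that $[t,q]$ stays inside the state.
If the Seeker's set $U$ misses $[t,q]$, then he chooses $X\setm U$ and keeps $q$.
Otherwise he chooses $U$ and extends $q$ by (S2). At limit innings he takes unions.
Each inning adds finitely many values, so $|q|<\kappa_i$ throughout the round, even if $\kappa_i$ is singular.
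At the end of the round he picks $b\in P_i$ extending all these conditions. Then the state contains $[t\cat b]$.
Again, take unions of nodes at limit stages.
\end{proof}

\noindent(a) We identify the fibers with $F$ by (S3). A player who wins the game on $F$ wins the game on $X$:
he first applies his Claim, and then follows his strategy on the resulting fiber.
Conversely, assume that a player has a winning strategy on $X$. Let it run for $\delta$ innings against the strategy
from the Claim of the other player. If our player is the Seeker, then the state now contains a fiber; if he is the Hider,
then it is contained in a fiber. In both cases the rest of his strategy, traced on that fiber, wins the game on $F$.

\smallskip\noindent(b) Let $Y_0$ consist of those $x$ for which there is $j<\rho$ such that $x(j)$ is non-zero at fewer than
$\kappa_j$ places, and $x(i)$ is constantly $0$ whenever $j<i<\rho$.
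Given $[t,q]$, fill all undetermined values in the coordinates below $\rho$ with $0$. This gives a point of $Y_0$.
Filling them with $1$ gives a point outside $Y_0$. So $Y_0$ splits every $[t,q]$, and Claim \ref{cl:hider} applies.

\smallskip\noindent(c) Both upper bounds follow from Claim \ref{cl:seeker} and (S3). By (b) we have
$\ps(X)\ge\sm(X)\ge\delta$, and then the lower bounds follow from (a).
\end{proof}

\begin{theorem}\label{tm:general}
Let $\delta>0$ be a limit ordinal, and let $F$ be a non-empty 0-dimensional space with $w(F)\le\cc$.
Then there is a 0-dimensional space $X$ satisfying the assumptions of Theorem \ref{tm:shift} with these $\delta$ and $F$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tm:all} from Theorem \ref{tm:general}]
Lemma \ref{lm:finite} covers finite $\alpha$. Otherwise write $\alpha=\delta+n$ with $\delta$ a limit ordinal.
Apply Theorems \ref{tm:general} and \ref{tm:shift}(c) to the spaces $F$ and $F'$ of Lemma \ref{lm:finite}.
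\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:general}]
By recursion put $\delta_i=\sum_{j<i}\kappa_j$ and, as long as $\delta_i<\delta$, let $\kappa_i=|\delta\setm\delta_i|$.
This cardinal is infinite and $\delta_i+\kappa_i\le\delta$, so $\delta_\rho=\delta$ for some $\rho$. Note that
\begin{equation}\label{eq:sizes}
|\rho\setm j|\le\kappa_j\quad\text{and}\quad\kappa_i\le\kappa_j\qquad\text{for }j\le i<\rho.
\end{equation}
Let $A_i=\kappa_i$ and $X=\prod_{i\le\rho}P_i$. For $i<\rho$ let $\mathcal Q_i$ be the family of the sets
$\{b\in P_i:b(\gamma)=a\}$, where $\gamma,a<\kappa_i$. Let $\mathcal Q_\rho$ be a clopen base of $F$ of size $\le\cc$.

For $j<\rho$ put
\[
E_j=\{\langle t\res[j,i),Q\rangle: j<i\le\rho,\ t\text{ is a node of length }i,\ Q\in\mathcal Q_i\}.
\]
By \eqref{eq:sizes} we have $|E_j|\le2^{\kappa_j}$. So Hausdorff's theorem on independent families gives sets
$I_j(e)\subs\kappa_j$, for $e\in E_j$, such that
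$\bigcap_{e\in u}I_j(e)\setm\bigcup_{e\in v}I_j(e)$ is infinite for all disjoint finite $u,v\subs E_j$.

For a node $t$ of length $i\le\rho$ and $Q\in\mathcal Q_i$ we define $C(t,Q)\subs X$ as follows.
\begin{itemize}
\item If $x\in[t]$, then $x\in C(t,Q)$ iff $x(i)\in Q$.
\item If $x\notin[t]$, then take the least $j<i$ with $x(j)\ne t(j)$ and the least $\gamma$ with
$x(j)(\gamma)\ne t(j)(\gamma)$. Let
\[
x\in C(t,Q)\quad\text{iff}\quad x(j)(\gamma)\in I_j(\langle t\res[j,i),Q\rangle).
\]
\end{itemize}
The topology of $X$ is generated by the sets $C(t,Q)$ and their complements.
If $x$ and $y$ first differ at $i$, then some $C(x\res i,Q)$ separates them. So $X$ is 0-dimensional.

Condition (S1) is clear. Directly from the definition,
\begin{equation}\label{eq:const}
\text{if the node $t$ does not extend the node $s$, then $C(t,Q)$ does not split $[s]$.}
\end{equation}
This yields (S3).

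To check (S2), let $s$ have length $j<\rho$, let $U$ be open, and let $x\in U\cap[s,q]$.
There are distinct pairs $\langle t_k,Q_k\rangle$, $k<m$, such that $U$ contains every $y$ satisfying
\begin{equation}\label{eq:agree}
y\in C(t_k,Q_k)\iff x\in C(t_k,Q_k)
\end{equation}
for all $k<m$. If $t_k$ does not extend $s$, then \eqref{eq:agree} holds for all $y\in[s]$ by \eqref{eq:const}.
Adding finitely many values of $x(j)$ to $q$, we get a condition $q_1\subs x(j)$ such that \eqref{eq:agree} holds on
$[s,q_1]$ for those $k$ with $t_k=s$.

It remains to treat the $t_k$ which properly extend $s$. Let $\gamma=\min(\kappa_j\setm\dom q_1)$.
If $t_k(j)\res\gamma\ne q_1\res\gamma$, then all points of $[s,q_1]$, including $x$, first differ from $t_k$ at the same
place and have the same value there. So \eqref{eq:agree} holds on $[s,q_1]$.

Let $K$ be the set of the remaining indices. For $k\in K$ the pairs $\langle t_k,Q_k\rangle$ give distinct elements
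$e_k$ of $E_j$, because these $t_k$ all extend $s$. By independence there is $a<\kappa_j$ such that for all $k\in K$
\[
a\ne t_k(j)(\gamma),\qquad\text{and}\qquad a\in I_j(e_k)\iff x\in C(t_k,Q_k).
\]
Put $q'=q_1\cup\{\langle\gamma,a\rangle\}$. If $y\in[s,q']$ and $k\in K$, then $y(j)$ first differs from $t_k(j)$ at
$\gamma$, where its value is $a$. So \eqref{eq:agree} holds for these $k$ as well, and $[s,q']\subs U$.
\end{proof}

The compact examples are iterated resolutions in the sense of Fedorchuk \cite{Fe}; see also \cite{Wa}.
With a view to section \ref{sc:det}, we allow the iteration to stop at prescribed nodes.

\begin{definition}\label{df:live}
Let $0<\rho<\omega_1$, let $\kappa_i=\omega$ and $P_i=2^\omega$ for $i<\rho$, and let $P_\rho=F$ be a non-empty countable
compact space. For $0<i\le\rho$ fix a set $B_i\subs\prod_{j<i}P_j$.
A node $t$ of length $i\le\rho$ is {\em live} if $t\res j\in B_j$ whenever $0<j\le i$.

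For $i\le\rho+1$ let $X_i$ be the set of those $t\in\prod_{j<k}P_j$, where $k\le i$, such that all proper initial
segments of $t$ are live, and either $k=i$ or $t$ is not live. Put $X=X_{\rho+1}$.
\end{definition}

\begin{theorem}\label{tm:resolution}
The set $X$ has a first countable, compact, 0-dimensional topology such that every $[t]$ is closed and
(S1)--(S3) hold for all live nodes $t$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tm:compact} from Theorem \ref{tm:resolution}]
We can assume that $\alpha=\omega\cdot\rho+n$ with $\rho>0$. Take $B_i=\prod_{j<i}P_j$ for all $i$.
Then every node is live and $X=\prod_{i\le\rho}P_i$. Apply Theorem \ref{tm:shift}(c) to the spaces $F$ and $F'$ of
Lemma \ref{lm:finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:resolution}]
Truncation maps $X_i$ onto $X_j$ for $j<i$. By recursion we define first countable, compact, 0-dimensional topologies on the
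$X_i$ such that these maps are continuous and the following holds, with $[s]$ and $[s,q]$ computed in $X_i$.
\begin{enumerate}
\item[$(*)_i$] If $s$ is live and has length $j<\min(i,\rho)$, then every open subset of $X_i$ which meets $[s]$
contains $[s,q]$ for some finite $q$.
\end{enumerate}

\noindent{\bf Case 1: $i\le1$.} The space $X_0$ is a singleton, and $X_1$ is the Cantor set.

\smallskip\noindent{\bf Case 2: $i$ is a limit ordinal.}
As a set, $X_i$ is the inverse limit of the earlier spaces. Give it the limit topology; it is first countable as $i$ is countable.
If $s$ has length $j$, then the preimages of the open subsets of the spaces $X_k$, $j<k<i$, form a base. So $(*)_i$ holds.

\smallskip\noindent{\bf Case 3: from $i$ to $i+1$, where $0<i\le\rho$.}
Let $\pi:X_{i+1}\to X_i$ be the truncation and let $R$ be the set of live nodes of length $i$.
Then $\pi^{-1}\{z\}=\{z\cat b:b\in P_i\}$ for $z\in R$, and all other fibers of $\pi$ are singletons.
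Fix a non-decreasing sequence $\langle j_n:n<\omega\rangle$ cofinal in $i$, and a sequence $\langle d_n:n<\omega\rangle$
in $P_i$ all of whose tails are dense.

Let $z\in R$. By $(*)_i$ the point $z$ is not isolated in $[z\res j]$ for any $j<i$.
So it has a decreasing clopen neighborhood base $\langle O^z_n:n<\omega\rangle$ with $O^z_0=X_i$ such that
\[
(O^z_n\setm O^z_{n+1})\cap[z\res j_n]\ne\empt\quad\text{for all }n.
\]
Let $f_z:X_i\setm\{z\}\to P_i$ be the continuous map with value $d_n$ on $O^z_n\setm O^z_{n+1}$.
The set $X_{i+1}$ is in natural bijection with
\[
\{\langle y,\langle b_z:z\in R\rangle\rangle\in X_i\times P_i^R: b_z=f_z(y)\text{ for all }z\ne y\}.
\]
This set is closed in the product, so we get a compact 0-dimensional topology on $X_{i+1}$.
The fiber of $\pi$ over $z\in R$ has the topology of $P_i$. All fibers of $\pi$ are metrizable $G_\delta$ sets. Hence points are
$G_\delta$, and $X_{i+1}$ is first countable.

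To verify $(*)_{i+1}$, let $s$ be live of length $j$, let $U$ be open, and let $x\in U\cap[s]$.
If $j=i$, then $[s]$ is a fiber of $\pi$ and we are done. Let $j<i$. By $(*)_i$ it suffices to find an open set
$U'\subs X_i$ which meets $[s]$ and satisfies $\pi^{-1}U'\subs U$.
Put $z=\pi(x)$. If $z\notin R$, then a small neighborhood of $z$ works.
If $z\in R$, then there are $m<\omega$ and a non-empty open $V\subs P_i$ such that $U$ contains every point
of $\pi^{-1}O^z_m$ whose coordinate $b_z$ is in $V$. Pick $n\ge m$ with $d_n\in V$ and $j_n\ge j$, and take
$U'=O^z_n\setm O^z_{n+1}$.

\smallskip
This completes the recursion. In $X$, a non-empty set $[t]$ is the preimage of a point of some $X_i$, so it is closed.
Conditions (S1) and (S3) follow from the description of the fibers in Case 3. Finally, (S2) follows from (S1) and
$(*)_{\rho+1}$.
\end{proof}

\section{Determinacy}\label{sc:det}

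Recall that a subset of a Cantor set is {\em Bernstein} if it splits every perfect subset.
Such sets are a classical source of undetermined games. We use one at every level of the previous construction.

\begin{proof}[Proof of Theorem \ref{tm:undet}]
(1) Choose $\rho<\omega_1$ with $\alpha\le\delta=\omega\cdot\rho$. For $0<i\le\rho$ identify $\prod_{j<i}P_j$ with the Cantor set
$2^{\omega\cdot i}$, and let $B_i$ be a Bernstein subset of it. Let $F=D(2)$, and let $X$ be given by Theorem \ref{tm:resolution}.
Thus the points of $X$ are binary sequences of length at most $\delta+1$.
Let $Y$ be the set of those points which have length $\delta+1$ and end in $1$.

It is enough to prove the two Claims below. Indeed, a winning strategy of the Seeker also gives one for longer games and for
the membership game, and a winning strategy of the Hider also gives one for shorter games and for the point-separating game.

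\begin{claim}
The Seeker does not win $G_\delta(Y,X)$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\sigma$ be a strategy of the Seeker. Call $\langle p,t\rangle$ a {\em good pair of level $i$} if $p$ is a
$\sigma$-position of length $\omega\cdot i$, $t$ is a live node of length $i$, and $[t]\subs W(p)$.
By induction on $i\le\rho$ we show that each good pair of level $j<i$ has two good extensions of level $i$ with different nodes.

Let $i=k+1$. By the inductive assumption we may start from a good pair $\langle p,s\rangle$ of level $k$.
Answering $\sigma$ as in Claim \ref{cl:hider}, construct for $v\in2^{<\omega}$ a $\sigma$-position $p_v$ and a sequence
$q_v\in2^{<\omega}$, both increasing with $v$, such that $p_v$ extends $p$ by $|v|$ innings, $[s,q_v]\subs W(p_v)$, and
$q_{v\cat0}$ and $q_{v\cat1}$ are incompatible.
Each branch of this tree gives a $\sigma$-position of length $\omega\cdot i$ and a node $s\cat b$ such that the state
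contains $[s\cat b]$. These nodes form a Cantor set. So at least two of them are in $B_i$, and these are live.

Let $i$ be a limit ordinal, and let $j=i_0<i_1<\dots$ converge to $i$.
By the inductive assumption there is a binary tree of good pairs $\langle p_v,t_v\rangle$ of level $i_{|v|}$, starting with
the given pair, such that $t_{v\cat0}\ne t_{v\cat1}$. The unions of the nodes along the branches form a Cantor set in
$2^{\omega\cdot i}$, and again two of them are in $B_i$.

Hence there is a good pair $\langle p,t\rangle$ of level $\rho$. Since $Y$ splits $[t]$, the strategy $\sigma$ is not winning.
\end{proof}

\begin{claim}
The Hider does not win $G_\omega(X)$.
\end{claim}

\begin{proof}[Proof of the Claim]
For any transfinite binary sequence $u$ let $[u]$ be the set of points of $X$ extending $u$.
By Theorem \ref{tm:resolution} this set is closed, and if it has at least two points, then
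$[u\cat0]$ and $[u\cat1]$ form a relatively clopen partition of it.

Suppose that $\tau$ is a winning strategy of the Hider. In this proof ``position'' means finite $\tau$-position, so all
states have at least two points. Say that $p$ {\em fixes} $u$ if $W(p)\subs[u]$.
In that case some extension of $p$ fixes $u\cat0$ or $u\cat1$.
Let $h(p)$ be the supremum of the lengths of the sequences fixed by extensions of $p$. This supremum is not attained.
Choose $p_\empt$ with $\eta=h(p_\empt)$ minimal. Then $h(p)=\eta$ for every extension $p$ of $p_\empt$, and
$\eta=\omega\cdot i$ for some $0<i\le\rho$. Let $\eta_0<\eta_1<\dots$ converge to $\eta$.

We show that every extension $p$ of $p_\empt$ has two extensions fixing incompatible sequences.
If not, then the sequences fixed by extensions of $p$ have a union $u\in2^\eta$.
Let the Seeker play $X\setm[u]$ after $p$. Then $\tau$ chooses this set, because no extension of $p$ fixes $u$.
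From here the Seeker can pass to longer and longer positions fixing $u\res\eta_0$, $u\res\eta_1$, and so on.
The final state of this play is empty, a contradiction.

So we can construct positions $p_v$ and sequences $u_v$ for $v\in2^{<\omega}$, both increasing with $v$, such that $p_v$ fixes
$u_v$, and $u_{v\cat0}$ and $u_{v\cat1}$ are incompatible and have length at least $\eta_{|v|}$.
The unions of the $u_v$ along the branches form a Cantor set in $2^\eta$. Pick a branch whose union $u$ is not in $B_i$.
The corresponding play follows $\tau$, and its final state is contained in $[u]$.
But $u$ is not live, so $|[u]|\le1$. Thus $\tau$ is not winning.
\end{proof}

(2) The space from (1) is first countable and has size $\cc$, so its weight is at most $\cc$.
Use it as $F$ in Theorem \ref{tm:general}, with $\gamma$ in place of $\delta$, and apply Theorem \ref{tm:shift}(a).
\end{proof}

\section{Sums and products}\label{sc:prod}

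It was proved in \cite{CCS} that the set membership number of a topological sum of spaces $X_i$ is at most
$(\sup_i\sm(X_i))+1$. The extra inning can be necessary.

\begin{example}\label{ex:sum}
(1) $\sm(\omega+1)=1$, but $\sm(D(2)\times(\omega+1))=2$.

(2) $\sm(2^\omega)=\omega$, but $\sm(D(2^\cc)\times2^\omega)=\omega+1$.
\end{example}

\begin{proof}
(1) A space satisfies $\sm\le1$ iff each of its subsets is open or closed. This is true of $\omega+1$ and false of
$D(2)\times(\omega+1)$.

(2) The first equality is in \cite{CCS}. Index the copies of $2^\omega$ by the sets $A\subs2^\omega$, and let $Y$ meet the
$A$th copy in $A$. Suppose that $\sigma$ is a winning strategy of the Seeker for $Y$ in $\omega$ innings.
For $x$ in the $A$th copy let $e_A(x)\in2^\omega$ be the sequence of answers to $\sigma$ which keeps $x$ in the state.
Each $e_A:2^\omega\to2^\omega$ is a Borel map. There are only $\cc$ such maps, so $e_A=e_{A'}$ for some $A\ne A'$.
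If $x\in A\bigtriangleup A'$, then $Y$ splits the final state of the play given by $e_A(x)$, a contradiction.
\end{proof}

For products we use the following result of Kunen, Szyma\'nski and Tall \cite{KST}:
{\em if there is a non-empty crowded Baire space in which every set has nowhere dense boundary, then there is an inner model
with a measurable cardinal.} The condition on boundaries says that all non-empty open subspaces are irresolvable.
Separation axioms play no role here, since the nowhere dense subsets of such a space form a non-principal precipitous ideal.

\begin{proof}[Proof of Theorem \ref{tm:prod}(1)]
Call a set {\em constructible} if it is a finite Boolean combination of open sets.
Let $\sm(X)$ be finite. Then each subset of $X$ is a finite union of final states of a finite game, so it is constructible.
Hence in each subspace $Z$ of $X$ every set has nowhere dense boundary.

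Let $I$ be the set of isolated points of $Z$. By the quoted result, the crowded space $Z\setm\overline I$ has no non-empty open
Baire subspace. So it is meager by the Banach category theorem. Thus $Z$ is the union of $I$ and countably many
closed nowhere dense subsets of $Z$. Consequently, if $Z$ is not a countable union of discrete sets, then it has a closed nowhere dense
subspace with the same property. By Lemma \ref{lm:chain} this cannot be repeated indefinitely.
So $X$ is a countable union of discrete sets, and so is $X'$.

It follows that $X\times X'=\bigcup_{m<\omega}D_m$, where each $D_m$ is discrete and constructible.
Let $Y\subs X\times X'$. Each $Y\cap D_m$ is relatively open in $D_m$, hence constructible.
In $\omega$ innings the Seeker plays all open sets needed to write down the sets $Y\cap D_m$.
Then none of these sets splits the final state, and so neither does their union $Y$.
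\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:prod}(2)]
Let $\mathcal U$ be a non-principal $\kappa$-complete ultrafilter on $\kappa$, and let $Z$ be the set $\kappa$ with the $T_1$
topology $\mathcal U\cup\{\empt\}$. Put $X=D(2)\times Z$.
Every subset of $Z$ is open or closed, so $\sm(X)\le2$.
If $\kappa\ne A\in\mathcal U$, then $(\{0\}\times A)\cup(\{1\}\times(\kappa\setm A))$ is neither open nor closed.
So $\sm(X)=2$.

Every non-empty open subset of $Z\times Z$ contains $A\times A$ for some $A\in\mathcal U$.
Let the Hider always choose the Seeker's set unless it is empty. After fewer than $\kappa$ innings the state still
contains such a square, so it is split by $\{\langle\xi,\eta\rangle:\xi<\eta\}$.
Hence $\sm(X\times X)\ge\sm(Z\times Z)\ge\kappa$.
\end{proof}

\section{Some classical spaces}\label{sc:classical}

The three parts of Theorem \ref{tm:classical} need different arguments.

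\begin{proof}[Proof of Theorem \ref{tm:classical}(1)]
As long as the state $W_\xi$ has two points $a<b$, let the Seeker play $\{x:x<b\}$.
Suppose that this goes on for $\omega_1$ innings, and pick $x_\xi\in W_\xi\setm W_{\xi+1}$.
Each $x_\xi$ lies entirely below or entirely above $W_{\xi+1}$, so uncountably many of them form a strictly monotone sequence.
This contradicts c.c.c. Hence $\ps(L)\le\omega_1$.

By the usual construction there is a family $T$ of $\omega_1$ non-empty open intervals of $L$, any two of which are nested or
disjoint, such that $\langle T,\supset\rangle$ is a Suslin tree. We can assume that each member of $T$ contains uncountably many
others. As chains in $T$ are countable, each member of $T$ is then uncountable. So, by recursion, there is $Y\subs L$
splitting all members of $T$.

An open set $U$ splits only countably many members of $T$. Indeed, $U$ has countably many convex components $J$.
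The members of $T$ which meet $J$ and contain a point above $J$ pairwise intersect, so they form a chain.
The same is true with ``below'' in place of ``above''.

Let $\sigma$ be a strategy of the Seeker for $\beta<\omega_1$ innings.
Distinct $\sigma$-positions of equal length have disjoint states. By c.c.c., only countably many $\sigma$-positions $p$ of
length $<\beta$ have a state with non-empty interior. Pick $I\in T$ which is split by none of the corresponding moves
$\sigma(p)$. Then the Hider can keep $I$ inside the state, and so $\sigma$ does not win $G_\beta(Y,L)$.
Thus $\sm(L)\ge\omega_1$.
\end{proof}

For $\omega^*$ we need the following lemma. The idea of shrinking compact fibers one open set at a time
is borrowed from the work of Holick\'y and Spurn\'y \cite{HS} on perfect maps.

\begin{lemma}\label{lm:image}
If $f$ is a continuous map of a compact space $X$ onto a compact space $Z$, then $\sm(Z)\le\sm(X)$ and $\ps(Z)\le\ps(X)$.
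\end{lemma}

\begin{proof}
Let $\sigma$ be a strategy of the Seeker on $X$ for $\beta$ innings. While playing on $Z$, the Seeker runs an auxiliary play on $X$
which follows $\sigma$. In inning $\xi$ let $U_\xi$ be the move of $\sigma$, and let $K_\xi$ be the intersection of those sets
$X\setm U_\eta$, $\eta<\xi$, which were chosen in the auxiliary play. On $Z$ he plays the open set
\[
V_\xi=Z\setm f[K_\xi\setm U_\xi].
\]
If the Hider chooses $V_\xi$, then $U_\xi$ is chosen in the auxiliary play; otherwise $X\setm U_\xi$ is chosen.

Let $z$ be in the final state on $Z$. By induction, using compactness at limit stages, $f^{-1}\{z\}$ meets $K_\xi$ for all
$\xi\le\beta$. Pick $x\in f^{-1}\{z\}\cap K_\beta$. Whenever $V_\xi$ was chosen, we have $x\in U_\xi$.
So $x$ is in the final state of the auxiliary play.

Thus the final state on $Z$ is contained in the image of the final state on $X$.
If $\sigma$ wins $G_\beta(X)$ or $G_\beta(f^{-1}Y,X)$, then the new strategy wins $G_\beta(Z)$ or $G_\beta(Y,Z)$, respectively.
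\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:classical}(2)]
An independent family of size $\cc$ on $\omega$ gives a continuous map of $\omega^*$ onto the Cantor cube $2^\cc$.
We have $\sm(2^\cc)=\cc$ by \cite{CCS}, or by Theorem \ref{tm:shift} with $\rho=1$, $\kappa_0=\cc$, $A_0=2$ and $|F|=1$.
So $\cc\le\sm(\omega^*)\le\ps(\omega^*)\le w(\omega^*)=\cc$.
\end{proof}

The use of stationary sets in non-separable metric spaces, as in our last proof, goes back to Stone \cite{St} and Pol \cite{Po}.

\begin{proof}[Proof of Theorem \ref{tm:classical}(3)]
If $\kappa\le2^\theta$ with $\theta$ infinite, then $\theta$ clopen sets separate the points of $B(\kappa)$.
So $\sm(B(\kappa))\le\log\kappa$. As $B(\kappa)$ contains a Cantor set, $\sm(B(\kappa))\ge\omega$.

Let $\omega\le\beta<\log\kappa$ and $\lambda=(2^{|\beta|})^+$. Then $\lambda\le\kappa$, so it suffices to show
that $\sm(B(\lambda))>\beta$.
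Let $E=\{\delta<\lambda:\operatorname{cf}(\delta)=\omega\}$, and fix $S\subs E$ such that $S$ and $E\setm S$ are stationary.
For $C\subs B(\lambda)$ put
\[
\Delta(C)=\{\delta\in E:\text{the range of some $x\in C$ is a cofinal subset of }\delta\}.
\]

\begin{claim}\label{cl:club}
If $C$ is closed and $\Delta(C)$ is stationary, then $E\setm\Delta(C)$ is not stationary.
\end{claim}

\begin{proof}[Proof of the Claim]
Call $t\in\lambda^{<\omega}$ {\em large} if $\Delta(\{x\in C:t\subs x\})$ is stationary. The empty sequence is large.
Let $t$ be large and $\gamma<\lambda$. For each $\delta>\gamma$ in the stationary set belonging to $t$, take a witness $x$
and an initial segment of $x$ which properly extends $t$ and has an entry above $\gamma$.
This is a finite sequence of ordinals below $\delta$. By Fodor's lemma one sequence $g(t,\gamma)$ is taken stationarily often, and so it is large.

Club many $\delta$ are closed under $g$. If such a $\delta$ is in $E$, then by iterating $g$ we get $x\in B(\lambda)$
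whose range is a cofinal subset of $\delta$ and whose initial segments are all large. Since $C$ is closed, $x\in C$.
\end{proof}

Let $Y$ be the set of those $x\in B(\lambda)$ whose range is a cofinal subset of some $\delta\in S$.
Suppose that $\sigma$ is a winning strategy of the Seeker in $G_\beta(Y,B(\lambda))$.
For $x\in B(\lambda)$ consider the play which follows $\sigma$ and keeps $x$ in the state.
For each $\xi<\beta$ record whether $x\in U_\xi$, and if so, also record the least $n$ such that $U_\xi$ contains all extensions
of $x\res n$.

A record determines the play, and each of its entries is a closed condition on $x$.
So the points with a given record form a closed set. This set lies in a final state, so it is not split by $Y$.
There are at most $2^{|\beta|}<\lambda$ records. Hence $\Delta(C)\cap S$ is stationary for one of these closed sets $C$, and then
$C\subs Y$. So $\Delta(C)\subs S$, which contradicts Claim \ref{cl:club}.
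\end{proof}

\end{document}
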